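\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Stationary Sets in Groups and Algebras]
{Stationary Sets in Hereditarily Normal Groups and Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semitopological group, paratopological group, hereditarily normal, monotonically normal, stationary set, Mal'tsev operation, quasivariety}
\subjclass{54H11, 54D15, 54D20, 22A30, 08C15}

\begin{abstract}
We prove in ZFC that no hereditarily normal semitopological group contains a stationary subset of a regular uncountable cardinal. The paratopological case answers a question of Buzyakova and Vural. More generally, every separately continuous map from a finite power of a stationary set to a hereditarily normal space factors, on a closed unbounded set, through a lattice polynomial. We use this to find all quasivarieties of algebras that can replace groups in the theorem, and all subspaces of ordinals that embed in hereditarily normal semitopological groups.
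\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Buzyakova and Vural \cite{BV} showed that a paratopological group cannot contain a stationary subset of a regular uncountable cardinal if it is both hereditarily normal and hereditarily collectionwise Hausdorff. They removed the second assumption under the Generalized Continuum Hypothesis and asked whether it can be removed in ZFC. For topological groups and subsets of $\omega_1$ this follows from Buzyakova's theorem that a hereditarily normal topological group with a non-trivial convergent sequence has a $G_\delta$-diagonal \cite[Theorem 2.3]{Buz}.

We answer the question affirmatively, and we need neither joint continuity nor a group. It is enough that the space carry a separately continuous cancellative operation or a separately continuous Mal'tsev operation (Theorem \ref{thm:main}). This follows from a description, on a closed unbounded set, of all separately continuous maps from a finite power of a stationary set to a hereditarily normal space (Theorem \ref{thm:canonical}). We then determine how far the result extends. Theorem \ref{thm:quasi} gives an algebraic condition on a quasivariety that is necessary and sufficient for it to replace the class of groups. Theorem \ref{thm:ordinals} lists the subspaces of ordinals that do embed in hereditarily normal semitopological groups. Theorem \ref{thm:left} shows that continuity of the translations on one side is not enough.

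The main application in \cite{BV} is that monotonically normal paratopological groups are hereditarily paracompact. Recently Lipin and Reznichenko \cite{LR} proved that a semitopological group which is a generalized ordered space is hereditarily paracompact and has only metrizable compact subspaces. We obtain both conclusions for all monotonically normal semitopological groups (Theorem \ref{thm:MN}). Earlier, compact subspaces of monotonically normal groups were known to be metrizable in the topological case, by a theorem of Gartside, and countably tight in the paratopological case. See \cite[Section 1]{LR} for these results, and for a reference to work of Bennett, Burke, and Lutzer on ordered spaces with weaker algebraic structures.

Our references for topology, set theory, and universal algebra are \cite{Eng}, \cite{Kun}, and \cite{BS}. Spaces are $T_1$. A group with a topology is {\it semitopological} if its multiplication is separately continuous, and {\it paratopological} if its multiplication is jointly continuous. A space is {\it monotonically normal} if to each point $x$ and open set $U\ni x$ one can assign an open set $H(x,U)$ with $x\in H(x,U)\subset U$ so that
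$$
H(x,U)\cap H(y,V)\neq\emptyset\quad\text{implies}\quad x\in V\ \text{or}\ y\in U.
$$
This property is hereditary, implies normality, and holds in generalized ordered spaces \cite{HLZ}. A space {\it contains a stationary set} if it has a subspace homeomorphic to a stationary subset of a regular uncountable cardinal. A {\it lattice polynomial} is a function built from variables by means of $\min$ and $\max$.

\section{Results}\label{S:results}

Throughout, $\kappa$ is a regular uncountable cardinal and $S$ is a stationary subset of $\kappa$. We write $(\alpha,\beta]_S$ for $(\alpha,\beta]\cap S$, and likewise for other intervals. A statement holds for {\it almost all} points of $S$ if it fails only on a non-stationary set. We write $f\approx g$ if $f(\alpha)=g(\alpha)$ for almost all $\alpha\in S$, and we call $f$ {\it almost constant} if $f\approx g$ for a constant $g$. An {\it $S$-club} is a closed unbounded subset of the space $S$. We will use three standard facts.
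\begin{description}
\item[\rm F1] An $S$-club contains almost all points of $S$. In particular, it is stationary, and its non-isolated points form an $S$-club.
\item[\rm F2] The intersection of fewer than $\kappa$ many $S$-clubs is an $S$-club. If an $S$-club $T_s$ is given for each finite tuple $s$ from $S$, then there is an $S$-club $T$ such that $\beta\in T_s$ whenever $\beta\in T$ and $\max s<\beta$.
\item[\rm F3] If a neighborhood $O_\delta$ of $\delta$ in $S$ is given for stationarily many $\delta\in S$, then there is $\gamma<\kappa$ such that $(\gamma,\delta]_S\subset O_\delta$ for unboundedly many of these $\delta$. This is the Pressing Down Lemma.
\end{description}

Parts (1) and (2) of our first lemma are versions of Claims 1 and 2 in the proof of \cite[Lemma 2.3]{BV}. Recall that two sets are {\it separated} if each misses the closure of the other.

\begin{lem}\label{lem:one}
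Let $X$ be regular and let $f:S\to X$ be continuous and not almost constant. Put $P=\bigcap_{\gamma<\kappa}\cl{f((\gamma,\kappa)_S)}$. Then the following hold.
\begin{enumerate}
\item $P$ has at most one point, and $f^{-1}(P)$ is bounded.
\item If $g:S\to X$ is continuous and $g\not\approx f$, then for all large enough $\gamma<\kappa$ we have $g((\gamma,\kappa)_S)\cap\cl{f((\gamma,\kappa)_S)}\subset P$.
\item For every $\gamma<\kappa$ there are unbounded sets $A_0,A_1\subset(\gamma,\kappa)_S$ such that $f(A_0)$ and $f(A_1)$ are separated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The preimage of a closed neighborhood of a point of $P$ is an $S$-club. Distinct points have disjoint closed neighborhoods, so $|P|\leq 1$. If the closed set $f^{-1}(P)$ were unbounded, $f$ would be almost constant by F1.

(2) We have $f(\delta)\neq g(\delta)$ for stationarily many $\delta$. Each such $\delta$ has a neighborhood $O_\delta$ with $g(O_\delta)\cap\cl{f(O_\delta)}=\emptyset$. By F3, for every large enough $\gamma$ the equality
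$$
g((\gamma,\delta]_S)\cap\cl{f((\gamma,\delta]_S)}=\emptyset
$$
holds for unboundedly many $\delta$, and hence for all $\delta<\kappa$. Suppose that $\beta\in(\gamma,\kappa)_S$ and $g(\beta)\in\cl{f((\gamma,\kappa)_S)}$. Then $g(\beta)\in\cl{f((\delta,\kappa)_S)}$ for every $\delta\geq\beta$, so $g(\beta)\in P$.

(3) For each $\delta\in S\setminus f^{-1}(P)$, regularity gives an ordinal $h(\delta)\in(\delta,\kappa)$ and a neighborhood $O_\delta$ of $\delta$ such that $\cl{f(O_\delta)}$ misses $\cl{f((h(\delta),\kappa)_S)}$. By (1) and F3, after increasing $\gamma$ we find an unbounded set $E\subset(\gamma,\kappa)_S$ such that
$$
\cl{f((\gamma,\delta]_S)}\cap\cl{f((h(\delta),\kappa)_S)}=\emptyset\quad\text{for all }\delta\in E.
$$
Choose $\delta_\xi,\alpha_\xi\in E$ by recursion on $\xi<\kappa$ so that $\delta_\xi>h(\alpha_\eta)$ for all $\eta<\xi$ and $\alpha_\xi>h(\delta_\xi)$. Taking $\delta=\delta_\xi$ above, we see that $f(\alpha_\xi)$ is not in the closure of $\{f(\alpha_\eta):\eta<\xi\}$. Taking $\delta=\alpha_\xi$, we see that it is not in the closure of $\{f(\alpha_\eta):\eta>\xi\}$. So any partition of $\{\alpha_\xi:\xi<\kappa\}$ into two unbounded sets will do.
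\end{proof}

Hereditary normality enters through the next lemma. As in Kat\v etov's argument \cite{Kat} and in \cite{BV}, we compare a small factor with a long one. The difference is that both of the sets to be separated lie in the image of a single copy of $S$.

\begin{lem}\label{lem:rigid}
Let $X$ be hereditarily normal, let $L$ be a space with $|L|<\kappa$, and let $F:L\times S\to X$ be separately continuous. Write $F_x=F(x,\cdot)$. If $p\in L$ and $F_p$ is not almost constant, then $F_x\approx F_p$ for all $x$ in some neighborhood of $p$.
\end{lem}

\begin{proof}
Put $f=F_p$ and $D=\{x\in L:F_x\not\approx f\}$, and let $P$ be as in Lemma \ref{lem:one}. Since $|D|<\kappa$, part (2) of that lemma gives a single $\gamma<\kappa$ such that
\begin{equation}\label{eq:tail}
F_x((\gamma,\kappa)_S)\cap\cl{f((\gamma,\kappa)_S)}\subset P\quad\text{for all }x\in D.
\end{equation}
Take $A_0,A_1\subset(\gamma,\kappa)_S$ as in part (3) and put $Z=\cl{f(A_0)}\cap\cl{f(A_1)}$. The open subspace $X\setminus Z$ is normal and contains $f(A_0)$ and $f(A_1)$, and these two sets have disjoint closures in it. Hence there are open sets $U_i\supset f(A_i)$ with
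\begin{equation}\label{eq:sep}
\cl{U_0}\cap\cl{U_1}\subset Z\subset\cl{f((\gamma,\kappa)_S)}.
\end{equation}
Put
\begin{align*}
E_i&=\{x\in L:F_x^{-1}(U_i)\text{ is bounded}\}\qquad(i=0,1),\\
E_2&=\{x\in L:F(x,\alpha)\in P\text{ for almost all }\alpha\in S\}.
\end{align*}

\medskip\noindent
{\it Claim 1. $D\subset E_0\cup E_1\cup E_2$.}

\smallskip\noindent
Let $x\in D\setminus(E_0\cup E_1)$. Both $F_x^{-1}(\cl{U_0})$ and $F_x^{-1}(\cl{U_1})$ are $S$-clubs, so $F(x,\alpha)\in\cl{U_0}\cap\cl{U_1}$ for almost all $\alpha$. By (\ref{eq:sep}) and (\ref{eq:tail}), $x\in E_2$.

\medskip\noindent
{\it Claim 2. $p\notin\cl{E_i}$ for $i=0,1,2$.}

\smallskip\noindent
Let $i\in\{0,1\}$. Since $|E_i|<\kappa$ and $A_i$ is unbounded, there is $\alpha\in A_i$ such that $F(x,\alpha)\notin U_i$ for all $x\in E_i$. Then $\{x:F(x,\alpha)\in U_i\}$ is a neighborhood of $p$ that misses $E_i$. Next, by F2 and Lemma \ref{lem:one}(1), there is $\alpha\in S$ such that $f(\alpha)\notin P$ and $F(x,\alpha)\in P$ for all $x\in E_2$. Then $\{x:F(x,\alpha)\notin P\}$ is a neighborhood of $p$ that misses $E_2$.

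\medskip
The two claims give $p\notin\cl D$.
\end{proof}

To pass to several variables, let $[S]^n$ be the set of strictly increasing $n$-tuples from $S$. A {\it line} in $[S]^n$ is obtained by fixing all coordinates but one, and we identify it with an interval of $S$. A subset of $[S]^n$ is {\it separately closed} if its trace on every line is closed in that line. A map on $[S]^n$ is separately continuous if it is continuous on every line. For $s\in[S]^n$ and $j\leq n$ put
$$
L(s,j)=\{r\in[S]^n:r_j\leq s_j\text{ and }r_k=s_k\text{ for all }k\neq j\}.
$$
This is a neighborhood of $s$ in the $j$-th line through $s$, and $|L(s,j)|<\kappa$.

\begin{lem}\label{lem:zeroone}
If $Z\subset[S]^n$ is separately closed, then there is an $S$-club $T$ such that $[T]^n\subset Z$ or $[T]^n\cap Z=\emptyset$.
\end{lem}

\begin{proof}
For $n=1$, take $T=Z$ if $Z$ is unbounded, and a tail of $S$ otherwise. For $n>1$ put
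$$
Z'=\{s\in[S]^{n-1}:(s,\beta)\in Z\text{ for almost all }\beta\in S\}.
$$
Suppose that $s$ is in the closure of $R=Z'\cap L(s,j)$. By F2, for almost all $\beta$ we have $R\times\{\beta\}\subset Z$, and hence $(s,\beta)\in Z$. So $Z'$ is separately closed. If $s\notin Z'$, then the closed set $\{\beta:(s,\beta)\in Z\}$ is bounded by F1. By F2 there is thus an $S$-club $T_0$ such that, for $(s,\beta)\in[T_0]^n$, we have $(s,\beta)\in Z$ if and only if $s\in Z'$. Intersect $T_0$ with the $S$-club that the induction hypothesis gives for $Z'$.
\end{proof}

\begin{lem}\label{lem:increasing}
Let $X$ be hereditarily normal and let $F:[S]^n\to X$ be separately continuous. Then there are $i\leq n$, an $S$-club $T$, and a continuous $g:T\to X$ such that $F(\alpha_1,\dots,\alpha_n)=g(\alpha_i)$ on $[T]^n$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $S$ and $X$ at once. The case $n=1$ is trivial. Let $n>1$. For $s\in[S]^{n-1}$, the map $F_s=F(s,\cdot)$ is defined and continuous on $(\max s,\kappa)_S$. Let $K$ be the set of those $s$ for which $F_s$ is almost constant. For $s\in K$ let $c(s)$ be the corresponding constant.

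\medskip\noindent
{\it Claim. $K$ is separately closed, and $c$ is continuous on the trace of $K$ on every line.}

\smallskip\noindent
Fix $s\in[S]^{n-1}$ and $j\leq n-1$, and put $R=K\cap L(s,j)$. By F2 there is an $S$-club $C\subset(\max s,\kappa)_S$ such that $F(r,\beta)=c(r)$ for all $r\in R$ and $\beta\in C$. So $c$ is continuous on $R$. For $\beta,\beta'\in C$, the continuous maps $F(\cdot,\beta)$ and $F(\cdot,\beta')$ on $L(s,j)$ agree on $R$. If $s\in\cl R$, they agree at $s$ as well, so $s\in K$. This proves the claim.

\medskip
By Lemma \ref{lem:zeroone}, after replacing $S$ with an $S$-club we are in one of two cases.

\medskip\noindent
\underline{\it Case 1.} $K=[S]^{n-1}$. By F2 there is an $S$-club $T$ such that $F(s,\beta)=c(s)$ for all $(s,\beta)\in[T]^n$. It remains to apply the induction hypothesis to $c$.

\medskip\noindent
\underline{\it Case 2.} $K=\emptyset$. Let $\Phi(s)$ be the $\approx$-class of $F_s$, and give the set of these classes the discrete topology. Lemma \ref{lem:rigid}, applied to the restrictions of $F$ to the sets $L(s,j)\times(\max s,\kappa)_S$, shows that $\Phi$ is separately continuous. Discrete spaces are hereditarily normal. So the induction hypothesis gives $j\leq n-1$, an $S$-club $T_0$, and a locally constant map $\varphi$ on $T_0$ with $\Phi(s)=\varphi(s_j)$ for $s\in[T_0]^{n-1}$. By F3, $\varphi$ is constant on a tail $T_1$ of $T_0$. Fix $r\in[T_1]^{n-1}$. Then $F_s\approx F_r$ for all $s\in[T_1]^{n-1}$. By F2 there is an $S$-club $T\subset T_1\cap(\max r,\kappa)$ such that $F(s,\beta)=F_r(\beta)$ for all $(s,\beta)\in[T]^n$. Take $i=n$ and $g=F_r|_T$.
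\end{proof}

We can now prove our two main theorems.

\begin{thm}\label{thm:canonical}
Let $S$ be a stationary subset of a regular uncountable cardinal, let $X$ be hereditarily normal, and let $F:S^n\to X$ be separately continuous. Then there are an $S$-club $T$, a continuous $g:T\to X$, and a lattice polynomial $p$ such that
$$
F(\alpha_1,\dots,\alpha_n)=g(p(\alpha_1,\dots,\alpha_n))\quad\text{for all }\alpha_1,\dots,\alpha_n\in T.
$$
In particular, $g(\alpha)=F(\alpha,\dots,\alpha)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:increasing} once for each permutation $\sigma$ of $\{1,\dots,n\}$. We obtain an $S$-club $T_0$, indices $i(\sigma)$, and continuous maps $g_\sigma:T_0\to X$ such that
\begin{equation}\label{eq:chamber}
F(\alpha_1,\dots,\alpha_n)=g_\sigma(\alpha_{i(\sigma)})
\end{equation}
whenever $\alpha_{\sigma(1)}<\dots<\alpha_{\sigma(n)}$ are in $T_0$. Let $T$ be the set of non-isolated points of $T_0$.

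We check that (\ref{eq:chamber}) also holds if $\alpha_{\sigma(1)}\leq\dots\leq\alpha_{\sigma(n)}$ are in $T_0$ and every repeated value is in $T$. Use induction on the number of equalities in this chain. Let $k$ be least with $\alpha_{\sigma(k)}=\alpha_{\sigma(k+1)}$. Replacing the coordinate $\alpha_{\sigma(k)}$ with any smaller and close enough $x\in T_0$ gives a tuple of the same kind with fewer equalities. Both sides of (\ref{eq:chamber}) are continuous in this coordinate, so we may let $x$ tend to $\alpha_{\sigma(k)}$.

It follows that every $g_\sigma$ agrees on $T$ with the map $g(\alpha)=F(\alpha,\dots,\alpha)$. If $g$ is constant on $T$, any $p$ will do. Otherwise fix $a<b$ in $T$ with $g(a)\neq g(b)$. For $J\subset\{1,\dots,n\}$, let $e_J$ be the tuple equal to $b$ on $J$ and to $a$ elsewhere. Put $\mathcal W=\{J:F(e_J)=g(b)\}$. This family is non-empty, and $\emptyset\notin\mathcal W$. By (\ref{eq:chamber}), a final segment $J$ of the list $\sigma(1),\dots,\sigma(n)$ is in $\mathcal W$ if and only if $i(\sigma)\in J$. Any two nested sets are final segments of a common list, so $\mathcal W$ is closed under supersets.

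Now let $\alpha_{\sigma(1)}\leq\dots\leq\alpha_{\sigma(n)}$ be in $T$ and let $i=i(\sigma)$. Then $\{j:\alpha_j\geq\alpha_i\}$ is in $\mathcal W$, while no subset of $\{j:\alpha_j>\alpha_i\}$ is. Therefore
$$
\alpha_i=\max_{J\in\mathcal W}\,\min_{j\in J}\alpha_j,
$$
and the right-hand side is the required polynomial.
\end{proof}

Recall that a {\it Mal'tsev operation} is a ternary operation $m$ satisfying $m(x,y,y)=m(y,y,x)=x$. For instance, if $r$ is a retraction of any topological group onto $X$, then $r(xy^{-1}z)$ is a continuous Mal'tsev operation on $X$.

\begin{thm}\label{thm:main}
Suppose that a space $X$ contains a stationary set. Then $X$ is not hereditarily normal in each of the following cases:
\begin{enumerate}
\item $X$ is a semitopological group, in particular a paratopological group;
\item $X$ has a separately continuous binary operation that is cancellative on both sides;
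\item $X$ has a separately continuous Mal'tsev operation.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $X$ is hereditarily normal and $S\subset X$. Apply Theorem \ref{thm:canonical} to the restriction of the operation to $S^2$ or $S^3$, and take $\alpha<\beta$ in $T$. In cases (1) and (2), $p(\alpha,\beta)\in\{\alpha,\beta\}$, so the product $\alpha\star\beta$ equals $\alpha\star\alpha$ or $\beta\star\beta$. Cancellation gives $\alpha=\beta$, a contradiction. In case (3), $g$ is the identity, so $m=p$ on $T^3$. Lattice polynomials are monotone, so $\beta=m(\alpha,\alpha,\beta)\leq m(\alpha,\beta,\beta)=\alpha$, again a contradiction.
\end{proof}

As in \cite{BV}, we combine this with the theorem of Balogh and Rudin \cite{BR} that a monotonically normal space which is not paracompact contains a stationary set. We also use Chaber's theorem \cite{Cha} that a countably compact Hausdorff space with a $G_\delta$-diagonal is compact and metrizable.

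\begin{thm}\label{thm:MN}
Let $G$ be a monotonically normal semitopological group. Then
\begin{enumerate}
\item $G$ is hereditarily paracompact;
\item if some countable subset of $G$ is not closed, then $G$ has a $G_\delta$-diagonal;
\item every countably compact subspace of $G$ is metrizable.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from Theorem \ref{thm:main} and the Balogh--Rudin theorem applied to the subspaces of $G$.

For (2), choose points $x_n\neq e$, $n\in\omega$, that accumulate at the identity $e$. For $y\in G$ and $n\in\omega$, take disjoint open sets $W_{n,y}\ni y$ and $V_{n,y}\ni x_ny$, and put
$$
O_n(y)=W_{n,y}\cap x_n^{-1}H(x_ny,V_{n,y}).
$$
Each set $\bigcup_{y\in G}O_n(y)\times O_n(y)$ is an open neighborhood of the diagonal. Let $z_0\neq z_1$, and let $U_i\ni z_i$ be disjoint open sets. There is $n$ such that $x_nz_i\in H(z_i,U_i)$ for $i=0,1$. If $z_i\in O_n(y)$, then $H(z_i,U_i)$ meets $H(x_ny,V_{n,y})$ and $z_i\notin V_{n,y}$, so $x_ny\in U_i$. Hence, for this $n$, no $O_n(y)$ contains both $z_0$ and $z_1$. This proves (2).

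An infinite countably compact space has a countable non-closed subset. So (3) follows from (2) and Chaber's theorem.
\end{proof}

Some algebraic hypothesis is needed in Theorem \ref{thm:main}, since $\omega_1$ is a topological lattice. We now identify the exact one. By an algebra we mean a set with any family of finitary basic operations. An algebra with a topology is {\it semitopological} if these operations are separately continuous, and {\it topological} if they are continuous. A {\it quasivariety} is a class of algebras defined by identities and by implications from finitely many equations to an equation. Groups, cancellative semigroups, and Mal'tsev algebras are examples. Say that distinct elements $a,b$ of an algebra form a {\it step pair} if, for every term $t(x,y,z)$, the sequence
$$
t(a,a,a),\quad t(a,a,b),\quad t(a,b,b),\quad t(b,b,b)
$$
changes its value at most once. A term need not involve all of its variables.

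\begin{thm}\label{thm:quasi}
For a quasivariety $\mathcal Q$, the following are equivalent:
\begin{enumerate}
\item no algebra in $\mathcal Q$ has a step pair;
\item no hereditarily normal semitopological algebra in $\mathcal Q$ contains a stationary set;
\item every monotonically normal semitopological algebra in $\mathcal Q$ is hereditarily paracompact;
\item every topological algebra in $\mathcal Q$ that is homeomorphic to a subspace of an ordinal is paracompact.
\end{enumerate}
If these conditions fail, then for each regular uncountable $\kappa$ some topological algebra in $\mathcal Q$ is a topological sum of copies of $\kappa$ and singletons, with at least one copy of $\kappa$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $X\in\mathcal Q$ be hereditarily normal and semitopological, and suppose that $S\subset X$. Fix a term $t(x,y,z)$. If we give every occurrence of a variable in $t$ its own name, we get a term whose operation is separately continuous. Apply Theorem \ref{thm:canonical} to this operation and identify the variables again. We obtain an $S$-club $T_t$, a map $g$, and a lattice polynomial $p(x,y,z)$ with $t=g\circ p$ on $T_t^3$. For $\alpha<\beta$, the sequence
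$$
p(\alpha,\alpha,\alpha),\quad p(\alpha,\alpha,\beta),\quad p(\alpha,\beta,\beta),\quad p(\beta,\beta,\beta)
$$
changes its value exactly once, at a place that does not depend on $(\alpha,\beta)$. For $(\alpha,\beta)\in[T_t]^2$, the corresponding sequence for $t$ can change only at that place.

The sets $[T]^2$, where $T$ is an $S$-club, generate a proper filter on $[S]^2$. Let $A$ be the reduced power of $X$ modulo this filter. Quasivarieties are closed under reduced powers, so $A\in\mathcal Q$. By the previous paragraph, the classes of the two coordinate projections $[S]^2\to X$ form a step pair in $A$.

The implication $(2)\Rightarrow(3)$ follows from the Balogh--Rudin theorem, and $(3)\Rightarrow(4)$ is immediate. A sum as in the last assertion embeds in an ordinal and is not paracompact. So it remains to construct such a sum from a step pair $a,b$ in an algebra $A\in\mathcal Q$.

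\medskip\noindent
{\it Claim. Let $t$ be a term in $n\geq1$ variables. For $0\leq k\leq n$, let $c_k$ be its value when the first $k$ variables equal $a$ and the others equal $b$. Then there is $i\in\{1,\dots,n\}$ such that $c_k=c_0$ for $k<i$ and $c_k=c_n$ for $k\geq i$.}

\smallskip\noindent
If all $c_k$ are equal, take $i=1$. Otherwise let $i$ be least with $c_i\neq c_0$, and let $k\geq i$. Substitute $x$ for the first $i$ variables, $y$ for the next $k-i$, and $z$ for the rest. The sequence of the resulting ternary term is $c_n,c_k,c_i,c_0$. It changes at the last place, so $c_k=c_n$. The claim follows.

\medskip
Put $R=\{(t(a),t(b)):t\text{ is a unary term}\}$. For $r=(u,v)\in R$ and $\alpha<\kappa$, let $s_r(\alpha)\in A^\kappa$ be the function equal to $v$ on $[0,\alpha]$ and to $u$ on $(\alpha,\kappa)$. The sets $B_r=\{s_r(\alpha):\alpha<\kappa\}$ are pairwise disjoint. If $u=v$, then $B_r$ is a singleton. If $u\neq v$, as for $r=(a,b)$, then $s_r:\kappa\to B_r$ is a bijection, and we declare it a homeomorphism. Let $B\subset A^\kappa$ be the topological sum of the $B_r$. It contains the constants of the algebra $A^\kappa$.

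Let $o$ be a basic operation of arity $n\geq1$, and let $r_j=(t_j(a),t_j(b))\in R$ for $1\leq j\leq n$. Apply the claim to $t=o(t_1(x_1),\dots,t_n(x_n))$, and note that $r=(c_n,c_0)\in R$. If $\alpha_1\leq\dots\leq\alpha_n$, then the value of $o(s_{r_1}(\alpha_1),\dots,s_{r_n}(\alpha_n))$ at $\xi<\kappa$ is $c_k$, where $k=|\{j:\alpha_j<\xi\}|$. Hence
$$
o(s_{r_1}(\alpha_1),\dots,s_{r_n}(\alpha_n))=s_r(\alpha_i).
$$
Permuting the variables, we get such a formula for every ordering of $\alpha_1,\dots,\alpha_n$. So $B$ is a subalgebra of $A^\kappa$, and $B\in\mathcal Q$. Moreover, the left-hand side is continuous on each of finitely many closed sets covering $\kappa^n$, and hence on $\kappa^n$. The map $s_{r_1}\times\dots\times s_{r_n}$ is an open surjection onto the open set $B_{r_1}\times\dots\times B_{r_n}$, so $o$ is continuous on that set. Thus $B$ is a topological algebra.
\end{proof}

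For idempotent varieties, that is, those in which every basic operation satisfies $o(x,\dots,x)=x$, condition (1) takes a classical form.

\begin{cor}\label{cor:perm}
Every variety that is congruence $n$-permutable for some $n\geq 2$ satisfies the conditions of Theorem \ref{thm:quasi}. For idempotent varieties the converse holds too.
\end{cor}

\begin{proof}
By \cite{HM}, an $n$-permutable variety has terms $q_1,\dots,q_{n-1}$ with
$$
q_1(x,y,y)=x,\qquad q_i(x,x,y)=q_{i+1}(x,y,y),\qquad q_{n-1}(x,x,y)=y.
$$
These identities imply $q_i(x,x,x)=x$. So if $a,b$ is a step pair, then $q_i(a,b,b)=a$ implies $q_i(a,a,b)=a$. By induction $q_{n-1}(a,a,b)=a$, that is, $b=a$, which is impossible.

By \cite{VW}, an idempotent variety that is $n$-permutable for no $n$ is interpretable in distributive lattices. It therefore contains an algebra on $\{0,1\}$ whose operations are lattice polynomials. In this algebra $0,1$ is a step pair.
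\end{proof}

We return to groups. Among subspaces of ordinals there is just one obstruction to embedding besides stationary sets. It comes from the argument of Kat\v etov, in the form used in \cite[Theorem 2.3]{Buz}.

\begin{thm}\label{thm:ordinals}
For a subspace $Y$ of an ordinal, the following are equivalent:
\begin{enumerate}
\item $Y$ embeds in a hereditarily normal semitopological group;
\item $Y$ contains no stationary set, and all non-isolated points of $Y$ have the same cofinality;
\item $Y$ embeds in a monotonically normal Abelian topological group.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(2)$. Let $G$ be the group. The first assertion of (2) follows from Theorem \ref{thm:main}. Suppose that $Y$ has a non-isolated point of cofinality $\mu$. After a translation we get a sequence $(x_\xi)_{\xi<\mu}$ in $G\setminus\{e\}$ that converges to $e$. Let $A$ be the set of terms of one of its tails. For $x\in A$ choose an open $W_x\ni e$ with $x\notin\cl{W_x}$. The sets $A$ and $B=(\bigcap_{x\in A}\cl{W_x})\setminus\cl A$ are separated, so there is an open $U\supset A$ with $\cl U\cap B=\emptyset$. If $y\in\bigcap_{x\in A}(W_x\cap x^{-1}U)$, then $y\in\cl{Ay}\subset\cl U$. So $y\notin B$, and hence $y\in\cl A$. Thus $\cl A$ contains an intersection of $\mu$ neighborhoods of $e$. The closures of the tails have only $e$ in common, so $G$ has pseudocharacter at most $\mu$. Hence $Y$ has no non-isolated point of cofinality greater than $\mu$.

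$(2)\Rightarrow(3)$. Let $\mu$ be the common cofinality, with $\mu=\omega$ if $Y$ is discrete. Call a space {\it good} if it has a base that is the union of at most $\mu$ partitions into open sets. Subspaces and topological sums of good spaces are good. We show by induction on $\delta$ that $Y\cap\delta$ is good.

Let $\delta$ be a limit ordinal. There is an increasing continuous sequence $(\delta_i)_{i<\operatorname{cf}\delta}$, cofinal in $\delta$ and starting at $0$, whose other terms are successors or lie outside $Y$. This is clear if $\operatorname{cf}\delta=\omega$. Otherwise $\delta$ has a closed cofinal copy of $\operatorname{cf}\delta$. The trace of $Y$ on this copy is non-stationary, so we may pass to a closed unbounded subset that misses $Y$. The sets $Y_i=Y\cap[\delta_i,\delta_{i+1})$ are open in $Y$, are good, and partition $Y\cap\delta$. So $Y\cap\delta$ is good.

The step from $\delta$ to $\delta+1$ is trivial unless $\delta$ is a non-isolated point of $Y$. In that case $\operatorname{cf}\delta=\mu$. Let the partitions $\mathcal P_{i,j}$, $j<\mu$, witness that $Y_i$ is good. Then the partitions
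$$
\{Y\cap[\delta_k,\delta]\}\cup\bigcup_{i<k}\mathcal P_{i,j}\qquad(j,k<\mu)
$$
witness that $Y\cap(\delta+1)$ is good.

So $Y$ has open partitions $\mathcal P_j$, $j<\mu$, whose union is a base. Intersections of fewer than $\mu$ open subsets of $Y$ are open, so we may assume that $\mathcal P_j$ refines $\mathcal P_i$ for $i<j$. Let $G$ be the group of finite subsets of $Y$ under symmetric difference. Let $N_j$ be the subgroup of those sets that meet each member of $\mathcal P_j$ in an even number of points. The $N_j$ decrease and have trivial intersection, so their cosets form a base for a Hausdorff group topology. Two singletons lie in the same coset of $N_j$ exactly when their points lie in the same member of $\mathcal P_j$. Hence $y\mapsto\{y\}$ is an embedding. Any two basic cosets are nested or disjoint. So we get monotone normality by taking for $H(x,U)$ any basic coset that contains $x$ and lies in $U$.
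\end{proof}

Finally, we show that Theorems \ref{thm:main} and \ref{thm:MN} need the translations on both sides to be continuous. The construction follows the idea of Bel'nov's free homogeneous space \cite{Bel}.

\begin{thm}\label{thm:left}
Every non-empty monotonically normal space $Y$, in particular every stationary set, is a retract of a monotonically normal space $G$ that has a group structure with continuous left translations.
\end{thm}

\begin{proof}
Fix $e\in Y$ and let $G$ be the free group on $Y\setminus\{e\}$, with $e$ as its identity. Call the sets $gY$, $g\in G$, {\it pieces}, and topologize each as a copy of $Y$ by $y\mapsto gy$. Declare a subset of $G$ open if its trace on every piece is open in that piece. Then $G$ is $T_1$ and left translations are homeomorphisms.

Join each piece by an edge to each of its points. The resulting graph is a tree, because contracting the edges from $gY$ to $g$ turns it into the Cayley graph of $G$. The map that sends a point of $G$ to the nearest point of $Y$ in this tree is the identity on $Y$ and is constant on every other piece. So $Y$ keeps its topology and is a retract of $G$.

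Root the tree at $e$. For a piece $Q$, let $\tau_Q$ be its point nearest to $e$, and let $H_Q$ witness monotone normality of $Q$. Each $x\neq e$ lies in exactly one piece $Q$ with $x\neq\tau_Q$, which we call $Q_x$. For an open $U\ni x$, let $H(x,U)$ be the smallest subset of $U$ that contains $x$ and has the following properties:
\begin{description}
\item[\rm P1] if $x\neq e$ and $Q=Q_x$, it contains $H_Q(x,(U\cap Q)\setminus\{\tau_Q\})$;
\item[\rm P2] if it contains $\tau_Q$ for a piece $Q$, it contains $H_Q(\tau_Q,U\cap Q)$.
\end{description}
Rule P2 only adds points farther from the root along the tree. So the trace of $H(x,U)$ on a piece $Q$ is the set in P1 if $Q=Q_x$, is the set in P2 if $\tau_Q\in H(x,U)$, and is empty otherwise. In particular $H(x,U)$ is open. Also, it contains $e$ only if $x=e$.

Suppose that $H(x,U)$ meets $H(y,V)$, and let $z$ be a common point nearest to the root. If $z=e$, then $x=y$. Otherwise put $Q=Q_z$. The point $\tau_Q$ is not in both sets, say $\tau_Q\notin H(x,U)$. Then $Q=Q_x$ and $z\in H_Q(x,(U\cap Q)\setminus\{\tau_Q\})$. If $Q=Q_y$, then $z\in H_Q(y,(V\cap Q)\setminus\{\tau_Q\})$, so $x\in V$ or $y\in U$. If not, then $z\in H_Q(\tau_Q,V\cap Q)$, so $x\in V$. Thus $G$ is monotonically normal.
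\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} Z. Balogh and M. E. Rudin, {\it Monotone normality}, Topology Appl. 47 (1992), 115--127.

\bibitem{Bel} V. K. Bel'nov, {\it Dimension of topologically homogeneous spaces and free homogeneous spaces}, Soviet Math. Dokl. 19 (1978), 86--89.

\bibitem{BS} S. Burris and H. P. Sankappanavar, {\it A Course in Universal Algebra}, Springer, New York, 1981.

\bibitem{Buz} R. Z. Buzyakova, {\it On hereditarily normal topological groups}, Fund. Math. 219 (2012), 245--251.

\bibitem{BV} R. Z. Buzyakova and C. Vural, {\it Stationary sets in topological and paratopological groups}, Houston J. Math. 40 (2014), 267--273; arXiv:1209.4796.

\bibitem{Cha} J. Chaber, {\it Conditions which imply compactness in countably compact spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 24 (1976), 993--998.

\bibitem{Eng} R. Engelking, {\it General Topology}, Heldermann, Berlin, 1989.

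\bibitem{HM} J. Hagemann and A. Mitschke, {\it On $n$-permutable congruences}, Algebra Universalis 3 (1973), 8--12.

\bibitem{HLZ} R. W. Heath, D. J. Lutzer, and P. L. Zenor, {\it Monotonically normal spaces}, Trans. Amer. Math. Soc. 178 (1973), 481--493.

\bibitem{Kat} M. Kat\v etov, {\it Complete normality of Cartesian products}, Fund. Math. 35 (1948), 271--274.

\bibitem{Kun} K. Kunen, {\it Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{LR} A. Lipin and E. Reznichenko, {\it Homogeneous linearly ordered spaces}, preprint, 2026, arXiv:2609.15499.

\bibitem{VW} M. Valeriote and R. Willard, {\it Idempotent $n$-permutable varieties}, Bull. Lond. Math. Soc. 46 (2014), 870--880.

\end{thebibliography}

\end{document}
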